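# Online Linear Programming in Random Order: Price Conflict, Optimal Regret, and a Separation from I.I.D. Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online packing linear programs under the random permutation model: an adversary chooses $n$ columns, which are then revealed in uniformly random order. For i.i.d. columns, regret far below $\sqrt n$ is known under various regularity conditions. Li and Ye (2022) asked whether such conditions can be relaxed and whether the results extend to the permutation model. We answer both questions for packing programs with bounded reward-to-consumption ratios. For every column distribution, we determine the optimal random-order regret, in the worst case over capacities and horizons up to $n$, within factors polynomial in $\log n$ and the number of constraints. The answer is an explicit measure of how strongly two statistically plausible dual prices can disagree about an order. One deterministic dual-based algorithm attains it with high probability, without knowledge of the distribution and without non-degeneracy, density or capacity assumptions. We also show that the two input models are not equivalent. For every $\epsilon>0$ there is a problem with finitely many order types on which one policy has $O(1)$ expected regret under every i.i.d. distribution, while every policy has regret $\Omega(n^{1/2-\epsilon})$ in random order.

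## 1 Introduction

In revenue management, advertising and order fulfillment, limited resources must be committed to requests before the rest of the demand is known. Online linear programming (OLP) is the standard model for these decisions. A linear program with $n$ variables and $m$ constraints is revealed one column at a time, and each variable is fixed when its column appears. The regret of a policy is the amount by which it falls short of the offline optimum.

Two input models dominate the literature. In the *i.i.d. model*, the columns are independent draws from a distribution. In the more demanding *permutation model*, the columns are arbitrary and only their order is random. The two models have the same worst-case guarantees, which correspond to regret of order $\sqrt n$. Beyond the worst case, almost everything known concerns i.i.d. input.

Li and Ye (2022) obtained nearly logarithmic regret for an unknown i.i.d. distribution under non-degeneracy conditions. They asked whether these conditions can be relaxed, whether dual convergence and low regret persist under permutation, and what happens with small capacities or with high-probability guarantees. Behind these lie two basic questions. What determines the regret of a linear program solved in random order? Is it the same thing that determines the regret under i.i.d. input?

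### 1.1 Key Results and Main Contributions

**The optimal regret for every column distribution.** Call a dual price *plausible at sample size $t$* if it becomes optimal after a perturbation of the distribution that $t$ observations cannot reliably detect. Two prices *conflict* on an order if one strictly accepts it and the other strictly rejects it. Let $\omega_P(1/t)$ be the largest expected size of the conflict between two plausible prices under the distribution $P$, and let

$$\Gamma_n(P)=\sum_{t=1}^n\omega_P(1/t).$$

Theorem 3 shows that $\Gamma_n(P)$ is the optimal random-order regret on instances that resemble $P$, in the worst case over capacities and horizons up to $n$. The two bounds agree up to factors and additive terms polynomial in $m$ and $\log n$. The same quantity is the optimal *high-probability* regret in the i.i.d. model.

**One algorithm for all instances.** The Central-Price Algorithm of Section 4 computes the prices that are plausible given the past and posts a center of that set. It attains the characterization without knowing $P$ (Theorem 1). Since $P$ may be the empirical distribution of the instance, the guarantee applies to every instance and every capacity vector. Evaluating $\Gamma_n$ carries the main degeneracy-free rates of the i.i.d. literature to unknown instances in random order, up to logarithmic factors (Corollary 1).

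**Random order is harder than i.i.d. input.** Theorem 4 gives a problem with $k+1$ resources and $k+1$ order types on which one policy has bounded expected regret for all i.i.d. distributions simultaneously. In random order, every policy has regret $\Omega(n^{1/2-1/(2k)})$. Regret $\tilde O(\sqrt n)$ is always achievable, so the gap approaches the largest possible as $k$ grows. A polynomial gap remains in the worst case over capacities (Proposition 3). Hence no characterization of expected i.i.d. regret can describe the permutation model.

### 1.2 Literature Review

Work on the permutation model has concentrated on competitive ratios. Following Devanur and Hayes (2009) and Agrawal, Wang and Ye (2014), capacities of order $\epsilon^{-2}\log m$ were shown to suffice for a ratio of $1-\epsilon$ (Kesselheim et al. 2018; Agrawal and Devanur 2015; Gupta and Molinaro 2016). This order is necessary even for known i.i.d. input (Devanur et al. 2019). Separations between random order and unknown i.i.d. input have recently appeared for minimum-cost matching (Ascher et al. 2026; Harada 2026). We know of no earlier separation for packing programs.

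A second stream studies regret under i.i.d. input. Finitely many types allow constant regret (Arlotto and Gurvich 2019; Bumpensanti and Wang 2020; Vera and Banerjee 2021). Li and Zhang (2026) extend this to finite-type arrival processes that admit accurate forecasts. Non-degenerate continuous distributions allow logarithmic regret (Li and Ye 2022; Bray 2025). Under degeneracy, particular classes have regret of order $\log^2 n$ or a power of $n$ (Jiang, Ma and Zhang 2025; Besbes, Kanoria and Kumar 2025; Chen and Wang 2025; Zhang 2026a,b). These last papers are the closest to ours. They assume a known distribution and, on their own classes, have smaller logarithmic factors than we do. Our conflict measure is related to the product of cutoff width and borderline mass in Zhang (2026a).

Several of our tools are borrowed. The decomposition of regret into one-period losses is due to Vera and Banerjee (2021). We smooth it with exponential noise, as in Kalai and Vempala (2005). Maximum-volume simplices play the role of the barycentric spanners of Awerbuch and Kleinberg (2008). The link between $\chi^2$ reweighting and variance appears in Duchi and Namkoong (2019). The lower bound uses a two-point modulus in the tradition of Donoho and Liu (1991) and a conditioning inequality of Csiszár (1984).

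## 2 Problem Formulation

An *order* $z=(r,a)$ has a reward $r$ and a consumption vector $a\in\mathbb R^m$. An *instance* $I$ is a multiset of $n\ge3$ orders. For capacities $b\in\mathbb R_+^m$, the offline optimum is

$$\mathrm{OPT}(I,b)=\max\Big\{\sum_{t=1}^n r_tx_t:\ \sum_{t=1}^n a_tx_t\le b,\ \ 0\le x_t\le1\Big\}.$$

A policy knows $n$ and $b$. In period $t$ it observes $z_t$ and irrevocably chooses $x_t\in[0,1]$, possibly at random. It must respect the capacities on every input. Its regret is the nonnegative random variable

$$\mathrm{Reg}=\mathrm{OPT}(I,b)-\sum_{t=1}^n r_tx_t.$$

In the permutation model, $I$ is fixed and unknown, and $z_1,\dots,z_n$ is a uniformly random ordering of it. An i.i.d. sequence is uniformly ordered given its multiset, so upper bounds for the permutation model also apply to i.i.d. input. Our algorithm makes binary decisions, and our lower bounds allow fractional ones.

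### 2.1 Notations

We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$, coordinatewise for vectors. The empirical distribution of a multiset $J$ is $P_J$. The distribution with density $w$ relative to $P$ is $wP$. Logarithms are natural, and $C$ is a universal constant that may change from line to line.

The surplus of an order at price $p$, and the loss of a decision $x$ at that price, are

$$U(z,p)=r-a^\top p,\qquad \ell(z,x,p)=(1-x)\,U(z,p)^++x\,U(z,p)^-.$$

Equivalently, $\ell=U^+-xU$.

## 3 Dual Convergence and Price Conflict

### 3.1 Assumptions and Basics

We make one standing assumption.

**Assumption 1 (Boundedness).** Every order has $r\in[0,1]$ and $a\in[0,1]^m$. For a known $\rho\ge1$, we have $r\le\rho a_i$ whenever $a_i>0$.

For $0/1$ constraint matrices one can take $\rho=1$. All distributions below are supported on such orders.

Let $\Pi=[0,\rho]^m$. For a multiset $J$ and any $B\in\mathbb R^m$, define

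$$V(J,B)=\min_{p\in\Pi}\Big\{B^\top p+\sum_{z\in J}U(z,p)^+\Big\}.$$

If $B\ge0$, lowering a price from above $\rho$ to $\rho$ does not increase this objective. By duality, $V(J,B)=\mathrm{OPT}(J,B)$ in that case.

For a distribution $Q$ and $d\in\mathbb R^m$, let

$$D(Q,d)=\arg\min_{p\in\Pi}\big\{d^\top p+\mathbb E_Q\,U(z,p)^+\big\}.$$

A *response* to $p$ is a function $x(z)\in[0,1]$ that equals $1$ where $U(z,p)>0$ and $0$ where $U(z,p)<0$. The subgradient optimality condition says that $p\in D(Q,d)$ if and only if some response satisfies

$$\big(d-\mathbb E_Q[a\,x(z)]\big)^\top(p'-p)\ge0\quad\text{for all }p'\in\Pi.\tag{1}$$

The permutation model has no underlying distribution, so we need to say when an instance resembles one. Let $\mathcal E$ consist of all intersections of two open or closed halfspaces of $\mathbb R^{m+1}$, together with their complements. Define the distance

$$h(P,Q)=\sup_{E\in\mathcal E}\Big|\sqrt{P(E)}-\sqrt{Q(E)}\Big|,$$

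and let $L_n=200\,m\log n$. An instance $I$ of size $n$ is *typical for $P$*, written $I\in\mathcal T_n(P)$, if $h(P_I,P)^2\le L_n/n$. This is a deterministic condition, and every instance is typical for its own empirical distribution.

**Lemma 1.**

(a) An i.i.d. sample of size $n$ from $P$ is typical for $P$ with probability at least $1-n^{-35m}$.

(b) Let $J$ consist of $k$ orders drawn without replacement from an instance $I$ of size $n$. Then $h(P_J,P_I)^2\le L_n/k$ with probability at least $1-n^{-190m}$.

### 3.2 Dual Convergence

Without non-degeneracy, sample prices need not converge to a point. We therefore work with the set of *plausible prices*

$$\Lambda(P,d,\varepsilon)=\bigcup\Big\{D(wP,d'):\ w\ge0,\ \mathbb E_Pw=1,\ \mathbb E_P(w-1)^2\le\varepsilon,\ \|d'-d\|_\infty\le\varepsilon\Big\}.$$

**Proposition 1.** Let $\varepsilon\ge1/n$. If $h(P,Q)^2\le\varepsilon$ and $\|d'-d\|_\infty\le\varepsilon$, then

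$$D(Q,d')\subseteq\Lambda(P,d,8\varepsilon\log n).$$

The two distributions may have disjoint supports. With Lemma 1, this means that every optimal price for the unseen orders is optimal for a slight reweighting of the orders already seen. This form of dual convergence needs no regularity and holds for all capacities at once.

### 3.3 Price Conflict

The *conflict* between prices $p$ and $q$ on an order $z$ is

$$c(z;p,q)=\min\{U(z,p)^+,\,U(z,q)^-\}\in[0,1].$$

Every decision $x\in[0,1]$ satisfies

$$\ell(z,x,p)+\ell(z,x,q)\ge c(z;p,q).\tag{2}$$

Define

$$\omega_P(\varepsilon)=\sup_{d\in\mathbb R^m}\ \sup_{p,q\in\Lambda(P,d,\varepsilon)}\mathbb E_P\,c(z;p,q),\qquad \Gamma_n(P)=\sum_{t=1}^n\omega_P(1/t).$$

The function $\omega_P$ is nondecreasing and at most $1$. Distant prices have zero conflict when no order lies strictly between them, which is why degeneracy is often harmless.

**Proposition 2.**

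(a) For every $P$, $\Gamma_n(P)\le8m\rho\sqrt n$.

(b) Suppose $a=\sigma v$, where $v$ takes finitely many values and $\sigma\in[\sigma_0,1]$ with $\sigma_0>0$. Suppose that for some $\lambda>0$ and $\beta\ge0$,

$$P\big(v=v_0,\ |r/\sigma-y_0|<\delta\big)\ge\lambda\delta^{1+\beta}$$

for all $\delta\in(0,1]$ and all $(v_0,y_0)$ in the support of $(v,r/\sigma)$. Then $\Gamma_n(P)=O(\log n)$ if $\beta=0$, and $\Gamma_n(P)=O(n^{\beta/(2+2\beta)})$ if $\beta>0$. The constants depend on $P$.

(c) Suppose that, given $a$, the reward is supported on an interval $[0,\bar r(a)]$ and has a density of at least $\lambda$ there. Then, whatever the distribution of $a$,

$$\Gamma_n(P)\le8\max(1/\lambda,m\rho)(1+\log n).$$

## 4 A Learning Algorithm for the Permutation Model

### 4.1 Central Prices

A re-solving algorithm posts one optimal price of an estimated program. If that price lies at the edge of the plausible set, it can incur a large loss where a safe decision was available. We post a central price instead.

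Let $\Lambda\subset\mathbb R^m$ be a nonempty compact set whose affine hull has dimension $k$. Choose $q_0,\dots,q_k\in\Lambda$ spanning a simplex of maximum $k$-dimensional volume. We call their average a *central price* of $\Lambda$.

**Lemma 2.** Let $\bar p$ be this central price, and let $x=\mathbf 1\{r>a^\top\bar p\}$. For every order $z=(r,a)$ and every $p\in\Lambda$,

$$\ell(z,x,p)\le2\sum_{i=0}^k\big[c(z;p,q_i)+c(z;q_i,p)\big].$$

Thus the central price loses only on orders for which, by (2), no decision is safe.

### 4.2 The Central-Price Algorithm

The algorithm tracks a virtual inventory $B_t$, which records the decisions it intended to make. Let $\hat P_t$ be the empirical distribution of $z_1,\dots,z_{t-1}$.

> **Algorithm 1 (Central-Price Algorithm).** Set $B_1=b$ and $p_1=0$. For $t=1,\dots,n$:
>
> 1. If $t\ge2$, set $s_t=n-t+1$, $\tau_t=\min(t-1,s_t)$ and $\varepsilon_t=32L_n(\log n)/\tau_t$. Let $p_t$ be a central price of $\Lambda_t=\Lambda(\hat P_t,\,B_t/s_t,\,\varepsilon_t)$.
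> 2. Observe $z_t$. Set $\tilde x_t=\mathbf 1\{r_t>a_t^\top p_t\}$ and $B_{t+1}=B_t-a_t\tilde x_t$.
> 3. Accept the order if $\tilde x_t=1$ and it fits in the actual remaining capacity. Otherwise reject it.

The hyperplanes $a_j^\top p=r_j$, $j<t$, subdivide $\Pi$ into polytopes, and $\Lambda_t$ is a union of closed faces of this subdivision. It is therefore compact, and a maximum-volume simplex can be chosen among at most $(n+2m)^m$ vertices. By (1), testing whether a vertex belongs to $\Lambda_t$ is a convex quadratic program in $w$, $wx$ and $d'$. For fixed $m$, the algorithm solves polynomially many such programs.

**Theorem 1.** For every distribution $P$, every $I\in\mathcal T_n(P)$ and every $b\ge0$, Algorithm 1 satisfies

$$\mathrm{Reg}\le Cm^2(\log n)^3\big(\Gamma_n(P)+\rho\big)$$

with probability at least $1-n^{-35m}$ over the arrival order. The same bound holds in expectation. In particular, it holds for every instance with $P=P_I$.

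The proof charges each decision its loss at an optimal price of the remaining program. The difficulty is that the current order can itself move that price a long way. We remove this dependence by smoothing the value function in the analysis.

**Corollary 1.** For fixed $m$ and $\rho$, Algorithm 1 has the following regret in random order, uniformly in $b$:

- $O(\sqrt n\log^3n)$ on every instance;
- $O(\log^4n)$ on instances typical for a fixed distribution as in Proposition 2(c), or as in 2(b) with $\beta=0$;
- $O(n^{\beta/(2+2\beta)}\log^3n)$ on instances typical for a fixed distribution as in 2(b) with $\beta>0$.

Proposition 2(b) includes finitely supported distributions, the i.i.d. semi-discrete model of Jiang, Ma and Zhang (2025), and the random-size model of Zhang (2026a). The exponent in the last bound matches the known-distribution lower bounds of Besbes, Kanoria and Kumar (2025) and Zhang (2026a).

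## 5 Lower Bounds and Discussions

### 5.1 Lower Bound

A policy designed for a single instance can have zero regret on it. The appropriate competitor is a policy that knows $P$ and must handle all instances typical for $P$. Define

$$\Delta_n(P)=\sup_{b\ge0}\ \inf_{\text{policies}}\ \sup_{I\in\mathcal T_n(P)}\mathbb E\,\mathrm{Reg}.$$

For the i.i.d. model, let $H_n(P)$ be the infimum of all $y$ such that, for every $b$, some policy knowing $P$ has $\mathrm{Reg}\le y$ with probability at least $1-n^{-32m}$.

**Theorem 2.** For every $P$ and $n\ge3$, let

$$\theta_n=\frac{n\,\omega_P(1/n)}{15000\,m\log n}-13\rho m^2\log n.$$

There is a capacity vector $b\ge0$ such that every policy satisfies both of the following.

(a) On some $I\in\mathcal T_n(P)$ in random order, $\mathbb P(\mathrm{Reg}\ge\theta_n)\ge1/4$.

(b) On i.i.d. input from $P$, $\mathbb P(\mathrm{Reg}\ge\theta_n)\ge n^{-31m}$.

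The key step shows that each plausible price is almost exactly optimal for an i.i.d. sample with probability $n^{-O(m)}$. A permutation adversary can condition on this rare event, and the early orders do not reveal that it has done so.

Together, Theorems 1 and 2 give the characterization.

**Theorem 3.** Let $R_n$ denote either $\max_{3\le s\le n}\Delta_s(P)$ or $\max_{3\le s\le n}H_s(P)$. For every $P$,

$$\frac{\Gamma_n(P)}{Cm\log^2n}-C\rho m^2\log n\ \le\ R_n\ \le\ Cm^2(\log n)^3\big(\Gamma_n(P)+\rho\big).$$

Consequently, for every $I\in\mathcal T_n(P)$ and every $b$, Algorithm 1 has expected regret at most

$$Cm^3(\log n)^5\big(R_n+\rho m^2\log n\big).$$

### 5.2 Separation from I.I.D. Input

Theorem 3 equates random order with i.i.d. input at high confidence. In expectation, the models are far apart.

Fix $k\ge2$ and consider resources $0,1,\dots,k$ and the following order types:

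- A *single* of type $i\in\{1,\dots,k\}$ pays $1$ and uses one unit of resource $i$.
- A *bundle* pays $1-\frac1{2k}$. It uses one unit of resource $0$ and $1/k$ units of every other resource.

For $n$ divisible by $k$, let $K=\lfloor n^{1/2-1/(2k)}\rfloor$. Set $b_0=kK$ and $b_1=\dots=b_k=\bar b$, where $\bar b=n/k-K$.

**Theorem 4.** For this problem and all sufficiently large $n$:

(a) One deterministic policy has expected regret at most $C_k$ under every i.i.d. distribution on the $k+1$ types. The constant $C_k$ depends only on $k$.

(b) There are two instances made of these types such that every policy has expected regret at least $K/(40k)$ on one of them in random order.

A bundle is a bad deal only if all of the resources $1,\dots,k$ are overdemanded. Since there are only $n$ orders, this forces all $k$ counts into a window of width $O(K)$, much narrower than $\sqrt n$. No i.i.d. distribution hits this window often, whereas an adversary can choose the counts.

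The gap does not come from fixing the capacities.

**Proposition 3.** For all large $n$ there is a distribution $P$ on four order types, with $m=2$ and all data in $\{0,1\}$, such that $\Delta_n(P)=\Omega(n^{1/4}/\log n)$. Yet for every horizon $s\le n$ and every $b\ge0$, some policy has expected regret at most $C$ on i.i.d. input from $P$.

### 5.3 Open Questions

Theorem 3 takes the worst case over capacities and over horizons up to $n$. It does not identify the optimal regret at one given pair $(n,b)$, and it does not distinguish constant from polylogarithmic regret. Our results assume packing constraints with bounded ratios, so the signed coefficients allowed by Li and Ye (2022) remain open in random order. Finally, Algorithm 1 takes time exponential in $m$. We do not know whether its guarantee can be attained in time polynomial in both $m$ and $n$.

# Appendices

## A Proofs for Section 3

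### A1 Proof of Lemma 1

Halfspaces in $\mathbb R^{m+1}$ have VC dimension $m+2$. Hence $\mathcal E$ cuts out at most $S(N)=2(N+1)^{2m+4}$ subsets of any $N$ points.

(a) The relative deviation inequalities of Vapnik and Chervonenkis (Boucheron, Bousquet and Lugosi 2005, Theorem 5.1) state that each of

$$\sup_{E\in\mathcal E}\frac{P(E)-P_I(E)}{\sqrt{P(E)}},\qquad \sup_{E\in\mathcal E}\frac{P_I(E)-P(E)}{\sqrt{P_I(E)}}$$

exceeds $y$ with probability at most $4S(2n)e^{-ny^2/4}$. The larger of the two bounds $h(P_I,P)$. With $y^2=L_n/n$, the failure probability is at most $16(2n+1)^{2m+4}n^{-50m}\le n^{-35m}$.

(b) Chernoff's bound holds for sampling without replacement (Hoeffding 1963, Theorem 4). The relative entropy between Bernoulli distributions with means $y$ and $y'$ is at least $(\sqrt y-\sqrt{y'})^2$. So each $E$ violates the claimed inequality with probability at most $2e^{-L_n}$. A union bound gives $2S(n)n^{-200m}\le n^{-190m}$. ∎

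### A2 Proof of Proposition 1

Fix $p\in D(Q,d')$, and let $T$ be the cone of feasible directions of $\Pi$ at $p$. Put $\eta=2\varepsilon\log n$ and $\varepsilon'=8\varepsilon\log n$, so that $\varepsilon'\ge\eta+6\varepsilon$.

**Step 1: one direction.** Take $u\in T$ with $\|u\|_1=1$, and define

$$g(z)=\begin{cases}-a^\top u,&U(z,p)>0,\\(-a^\top u)^+,&U(z,p)=0,\\0,&U(z,p)<0.\end{cases}$$

This is the pointwise maximum of $-a^\top u\,x(z)$ over responses to $p$. Hence (1) gives $u^\top d'+\mathbb E_Qg\ge0$.

The values of $g$ lie in an interval of length $1$. Every set $\{g>y\}$ belongs to $\mathcal E$. For $y\ge0$ it equals $\{U\ge0\}\cap\{-a^\top u>y\}$, and for $y<0$ it is the complement of $\{U>0\}\cap\{-a^\top u\le y\}$.

Let $\mu$ and $\sigma^2$ be the mean and variance of $g$ under $P$. For $E\in\mathcal E$ we have $|Q(E)-P(E)|\le2\sqrt{\varepsilon P(E)}+\varepsilon$. Integrating the two tails of $g-\mu$ gives

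$$\mathbb E_Qg-\mu\le2\varepsilon+2\sqrt{2\varepsilon}\int_0^1\sqrt{P(|g-\mu|\ge y)}\,dy.$$

The integral over $[0,n^{-1/2}]$ is at most $\sqrt\varepsilon$. By Cauchy–Schwarz, the rest is at most

$$\Big(\int_{n^{-1/2}}^1\frac{dy}{2y}\Big)^{1/2}\Big(\int_0^12y\,P(|g-\mu|\ge y)\,dy\Big)^{1/2}=\frac\sigma2\sqrt{\log n}.$$

Therefore $\mathbb E_Qg\le\mu+5\varepsilon+\sigma\sqrt\eta$.

Set $w=1+\sqrt\eta\,(g-\mu)/\sigma$ if $\sigma\ge\sqrt\eta$, and $w=1$ otherwise. In both cases $w\ge0$, $\mathbb E_Pw=1$, $\mathbb E_P(w-1)^2\le\eta$, and $\mathbb E_P[wg]\ge\mu+\sigma\sqrt\eta-\eta$. With $d''=d+\varepsilon'\operatorname{sign}(u)$ we obtain

$$u^\top d''+\mathbb E_P[wg]\ \ge\ u^\top d'+\mathbb E_Qg+\varepsilon'-6\varepsilon-\eta\ \ge\ 0.\tag{3}$$

**Step 2: all directions at once.** Let $G$ be the set of vectors $d''-\mathbb E_P[a\,wx]$, where $(w,d'')$ is admissible in the definition of $\Lambda(P,d,\varepsilon')$ and $x$ is a response to $p$. The triples $(d'',w,wx)$ form a closed, bounded, convex subset of $\mathbb R^m\times L^2(P)\times L^2(P)$. That set is weakly compact, so $G$ is compact and convex.

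By (3), $\max_{v\in G}u^\top v\ge0$ for every $u\in T$. Thus $G$ cannot be strictly separated from the dual cone of $T$, and the two sets meet. A common point is exactly condition (1) for some admissible pair $(wP,d'')$. ∎

### A3 Proof of Proposition 2

Let $\varepsilon\le1$ and $p,q\in\Lambda(P,d,\varepsilon)$. Let $x_p,x_q$ be responses that certify (1) for their respective perturbations. If $u$ has the same coordinatewise signs as $q-p$, then $u$ is a feasible direction at $p$ and $-u$ is one at $q$. Adding the two conditions (1) and removing the weights by Cauchy–Schwarz gives

$$\mathbb E_P\big[a^\top u\,(x_p-x_q)\big]\le2\varepsilon\|u\|_1+\sqrt\varepsilon\Big(\|a^\top u\,x_p\|_{L^2(P)}+\|a^\top u\,x_q\|_{L^2(P)}\Big).\tag{4}$$

The right side is at most $4\sqrt\varepsilon\,\|u\|_1$. Also, for every order,

$$c(z;p,q)\le a^\top(q-p)\,\big(x_p(z)-x_q(z)\big).\tag{5}$$

(a) Take $u=q-p$. Then $\omega_P(\varepsilon)\le4m\rho\sqrt\varepsilon$. Sum over $\varepsilon=1/t$.

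(b) The coordinates of $q-p$ and the numbers $v^\top(q-p)$ have finitely many joint sign patterns. Fix one representative $u$ for each pattern. For the representative of $q-p$, the integrand on the left of (4) is nonnegative. On $E=\{a^\top p<r<a^\top q\}$ it is bounded below by a positive constant. Hence $P(E)\le A\sqrt\varepsilon$, with $A$ independent of $d$, $p$ and $q$.

If an order in the support has conflict $\delta>0$, the window of radius $\delta$ around its ratio $r/\sigma$ lies in $E$. So $\lambda\delta^{1+\beta}\le A\sqrt\varepsilon$. Conflict vanishes outside $E$, and therefore

$$\omega_P(\varepsilon)\le A\sqrt\varepsilon\,\big(A\sqrt\varepsilon/\lambda\big)^{1/(1+\beta)}.$$

Sum over $\varepsilon=1/t$.

(c) Take $u=q-p$ and $A=\max(1/\lambda,m\rho)$, and let $Z$ be the left side of (4). Given $a$, let $y_1\le y_2$ be the numbers $a^\top p$ and $a^\top q$ in increasing order. Then

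$$(y_2-y_1)\,P(r>y_1\mid a)\le A\,P(y_1<r<y_2\mid a).$$

This follows from the density bound if $y_2\le\bar r(a)$, and from $y_2-y_1\le m\rho$ otherwise. Both norms in (4) are therefore at most $\sqrt{AZ}$. So $Z\le2A\varepsilon+2\sqrt{\varepsilon AZ}$, which gives $Z\le8A\varepsilon$. By (5), $\omega_P(\varepsilon)\le8A\varepsilon$. ∎

## B Regret Analysis for the Central-Price Algorithm

### B1 Proof of Lemma 2

Write $p=\sum_i\alpha_iq_i$ with $\sum_i\alpha_i=1$. Replacing $q_i$ by $p$ multiplies the volume of the simplex by $|\alpha_i|$, so $|\alpha_i|\le1$. Hence $|U(z,p)|\le\sum_i|U(z,q_i)|$.

If $x=0$, then $\sum_iU(z,q_i)\le0$, so $\sum_i|U(z,q_i)|\le2\sum_iU(z,q_i)^-$. Thus

$$\ell(z,0,p)=\min\Big\{U(z,p)^+,\ 2\sum_iU(z,q_i)^-\Big\}\le2\sum_ic(z;p,q_i).$$

If $x=1$, exchange positive and negative parts. ∎

### B2 Proof of Theorem 1

Write $L=L_n$, and let $I_t$ be the multiset $\{z_t,\dots,z_n\}$.

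**Step 1: blocked orders.** Suppose $\tilde x_t=1$ but the order does not fit. Charge it to a resource $i$ that blocks it. Its reward is at most $\rho a_{ti}$. If resource $i$ is ever charged, its actual use exceeds $b_i-1$. All blocked orders together then request at most $B_{n+1,i}^-+1$ units of it. Since $V(\emptyset,B)=-\rho\|B^-\|_1$,

$$\sum_tr_tx_t\ge\sum_tr_t\tilde x_t+V(\emptyset,B_{n+1})-m\rho.$$

**Step 2: smoothing.** Let $\zeta\in\mathbb R^m$ have density proportional to $e^{-\|\zeta\|_\infty}$. Then $\|\zeta\|_\infty$ has the Gamma distribution with shape $m$. So $\mathbb E\|\zeta\|_\infty=m$ and $\mathbb P(\|\zeta\|_\infty>L)\le2^me^{-L/2}\le1/n$. Define

$$W(J,B)=\mathbb E_\zeta V(J,B+\zeta),\qquad \delta_t=W(I_t,B_t)-r_t\tilde x_t-W(I_{t+1},B_{t+1}).$$

The function $V(J,\cdot)$ is concave and $m\rho$-Lipschitz in $\|\cdot\|_\infty$. Hence $V-m^2\rho\le W\le V$. Telescoping and Step 1 give

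$$\mathrm{Reg}\le\sum_{t=1}^n\delta_t+2m^2\rho.\tag{6}$$

**Step 3: removing the effect of the current order.** Fix $z\in J$, $y\in\mathbb R^m$ and $x\in\{0,1\}$. Let $p$ attain $V(J\setminus z,\,y-ax)$. Then

$$0\le V(J,y)-rx-V(J\setminus z,\,y-ax)\le\ell(z,x,p)\le m\rho.$$

The first inequality uses $U^+\ge xU$. The second evaluates the objective of $V(J,y)$ at $p$. In particular, $0\le\delta_t\le m\rho$.

We claim that if $\ell(z,x,p)>0$, then $p$ also attains $V(J,\,y+(1-2x)a)$. Compare the objective of this problem with that of $V(J\setminus z,\,y-ax)$.

- If $x=1$, the difference is $U(z,\cdot)^+$. It is minimized at $p$ because $U(z,p)<0$.
- If $x=0$, the difference is $r+U(z,\cdot)^-$. It is minimized at $p$ because $U(z,p)>0$.

This proves the claim.

For almost every $y$, the concave function $V(J,\cdot)$ is differentiable at $y$, and its gradient $p_J(y)$ is the unique minimizing price. A shift by $\pm a_t$ changes the density of $\zeta$ by a factor of at most $e$. Therefore

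$$\delta_t\le\mathbb E_\zeta\,\ell\big(z_t,\tilde x_t,p_{I_t}(B_t+\zeta+(1-2\tilde x_t)a_t)\big)\le e\,\mathbb E_\zeta\,\ell\big(z_t,\tilde x_t,p_{I_t}(B_t+\zeta)\big).\tag{7}$$

The last price does not depend on which element of $I_t$ arrives in period $t$.

**Step 4: the expected loss in one period.** For $t\ge2$, let $G_t$ be the event that

$$h(\hat P_t,P_I)^2\le\frac L{t-1}\qquad\text{and}\qquad h(P_{I_t},P_I)^2\le\frac L{s_t}.$$

It is determined by the first $t-1$ orders. On $G_t$, any two of $\hat P_t$, $P_{I_t}$ and $P$ are at squared distance at most $4L/\tau_t$. This has three consequences.

First, if $\|\zeta\|_\infty\le L$, Proposition 1 with $\varepsilon=4L/\tau_t$ gives $p_{I_t}(B_t+\zeta)\in\Lambda_t$.

Second, every weight $w$ admissible for $\Lambda_t$ satisfies

$$h(w\hat P_t,\hat P_t)\le\|\sqrt w-1\|_{L^2(\hat P_t)}\le\sqrt{\varepsilon_t},$$

so $h(w\hat P_t,P)^2\le4\varepsilon_t$. Proposition 1 then gives

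$$\Lambda_t\subseteq\Lambda(P,\,B_t/s_t,\,M/\tau_t),\qquad M=\lceil1024\,L\log^2n\rceil.$$

Third, the level sets of $c(\cdot\,;p,q)$ belong to $\mathcal E$, and $Q(E)\le2P(E)+2h(P,Q)^2$ for $E\in\mathcal E$. Integrating over levels, for all $p,q\in\Lambda_t$,

$$\mathbb E_{P_{I_t}}c(z;p,q)\le2\omega_P(M/\tau_t)+8L/\tau_t.$$

Given the past, $z_t$ is uniform on $I_t$. Combining these facts with (7) and Lemma 2, on $G_t$ we have

$$\mathbb E[\delta_t\mid z_1,\dots,z_{t-1}]\le\gamma_t:=4e(m+1)\Big(2\omega_P(M/\tau_t)+\frac{8L}{\tau_t}\Big)+\frac{em\rho}n.$$

**Step 5: summation.** Each value of $\tau_t$ occurs at most twice. Grouping the values of $\tau$ into blocks of length $M$ and using monotonicity gives

$$\sum_{\tau=1}^n\omega_P(M/\tau)\le M\big(1+\Gamma_n(P)\big).$$

Thus $\sum_{t\ge2}\gamma_t\le Cm^2(\log n)^3(\Gamma_n(P)+\rho)$.

Since $e^y\le1+2y$ on $[0,1]$, successive conditioning shows that

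$$\mathbb E\exp\Big(\frac1{m\rho}\sum_{t\ge2}\big(\delta_t\mathbf 1_{G_t}-2\gamma_t\big)\Big)\le1.$$

By Markov's inequality, with probability at least $1-n^{-36m}$,

$$\sum_{t\ge2}\delta_t\mathbf 1_{G_t}\le2\sum_{t\ge2}\gamma_t+36m^2\rho\log n.$$

By Lemma 1(b), some $G_t$ fails with probability at most $2n^{1-190m}$. Together with (6) and $\delta_1\le m\rho$, this proves the high-probability bound. The bound in expectation follows because $\mathrm{Reg}\le n$. ∎

## C Proofs for the Lower Bound

### C1 A Small-Ball Inequality

**Lemma 3.** Let $Y_1,\dots,Y_n$ be i.i.d. mean-zero vectors in $[-1,1]^m$, with $n\ge3$. Then

$$\mathbb P\Big(\Big\|\sum_jY_j\Big\|_1\le12m^2\log n\Big)\ge\tfrac14n^{-12m}.$$

*Proof.* We steer the sum toward zero at a small cost in relative entropy. Let $\Sigma$ be the covariance matrix of $Y_1$, and put

$$\gamma=12m^2\log n,\quad A_j=(n-j)\Sigma+\gamma\,\mathrm{Id},\quad S_j=\sum_{i\le j}Y_i,\quad \Phi_j=S_j^\top A_j^{-1}S_j.$$

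Let $T$ be the first $j$ with $\Phi_j>\gamma/m$, or $n$ if there is none. Define a new law $\nu$ as follows. For $j\le T$, draw $Y_j$ with density $1-u_j^\top Y_j$ relative to its original law, where $u_j=A_{j-1}^{-1}S_{j-1}$. After $T$, use the original law. The density lies in $[0,2]$, because

$$|u_j^\top Y_j|^2\le m\|u_j\|_2^2\le m\Phi_{j-1}/\gamma\le1.$$

In a step $j\le T$, the conditional mean of $S_j$ is $S_{j-1}-\Sigma u_j=A_ju_j$. Its conditional covariance is at most $2\Sigma$. Hence

$$\mathbb E_\nu[\Phi_j\mid\text{past}]\le\Phi_{j-1}-u_j^\top\Sigma u_j+2\operatorname{tr}(A_j^{-1}\Sigma).$$

The relative entropy of this step is at most its $\chi^2$ divergence, which equals $u_j^\top\Sigma u_j$. The trace is at most $m/(n-j)$ for $j<n$ and at most $1$ for $j=n$. Summing over $j\le T$,

$$\mathbb E_\nu\Phi_T+\mathrm{KL}(\nu\|\mathbb P)\le6m\log n.$$

By Markov's inequality, $\Phi_T\le\gamma/m$ with $\nu$-probability at least $1/2$. In that case $T=n$ and $\|S_n\|_1^2\le m\gamma\Phi_n\le\gamma^2$. Every event $E$ satisfies $\nu(E)\log(1/\mathbb P(E))\le\mathrm{KL}(\nu\|\mathbb P)+\log2$, and the claim follows. ∎

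### C2 Proof of Theorem 2

Choose $d$ and $p,q\in\Lambda(P,d,1/n)$ with $\bar c:=\mathbb E_Pc(z;p,q)\ge\omega_P(1/n)/2$. Set $b=(nd)^+$.

**Step 1: an event for each price.** We have $p\in D(Q,d')$ for some $Q=wP$ with $\mathbb E_Pw^2\le1+1/n$ and $\|d'-d\|_\infty\le1/n$. Let $x_p$ be a response satisfying (1). Define

$$\xi=\sum_{t=1}^n\big(a_tx_p(z_t)-\mathbb E_Q[a\,x_p]\big),\qquad E=\{\|\xi\|_1\le12m^2\log n\}.$$

By Lemma 3 and Cauchy–Schwarz,

$$\tfrac1{16}n^{-24m}\le Q^n(E)^2\le(1+1/n)^nP^n(E).$$

So $P^n(E)\ge n^{-28m}$. Let $E_p$ be the intersection of $E$ with the event that the sample is typical for $P$. By Lemma 1(a), $P^n(E_p)\ge n^{-29m}$. This event is invariant under permutations. Construct $E_q$ in the same way.

**Step 2: on $E_p$, the price $p$ is nearly optimal.** Let $b'=nd'+\xi$. Then

$$b'-\sum_ta_tx_p(z_t)=n\big(d'-\mathbb E_Q[a\,x_p]\big).$$

By (1), $p$ attains $V(I,b')$ for the sampled instance $I$. Since $\|b'-nd\|_1\le13m^2\log n$, the price $p$ is within $13\rho m^2\log n$ of optimal for $V(I,nd)$.

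Replacing $nd$ by $b$ raises the objective at $p$ by at most $\rho\|(nd)^-\|_1$. It raises the minimum by exactly that amount, because both minima are attained with price $\rho$ on every coordinate where $d_i<0$. Therefore

$$\mathrm{OPT}(I,b)\ge b^\top p+\sum_tU(z_t,p)^+-13\rho m^2\log n.$$

Feasible decisions satisfy $\sum_tr_tx_t\le b^\top p+\sum_tx_tU(z_t,p)$. Thus, on $E_p$,

$$\mathrm{Reg}\ge\sum_{t=1}^n\ell(z_t,x_t,p)-13\rho m^2\log n.\tag{8}$$

The same holds for $q$ on $E_q$.

**Step 3: the early orders hide the conditioning.** Let $\nu_p=P^n(\cdot\mid E_p)$. This law is exchangeable, and $\mathrm{KL}(\nu_p\|P^n)\le29m\log n$. Put $N=\lceil928\,m\log n\rceil$ and $k=\lfloor n/N\rfloor$.

Relative entropy with respect to a product measure is superadditive over disjoint blocks. Applying this to $N$ blocks of length $k$ shows that the law of the first $k$ orders under $\nu_p$ has relative entropy at most $1/32$ with respect to $P^k$. By Pinsker's inequality, the total variation distance is at most $1/8$. The same holds for $\nu_q$.

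**Step 4: the forced loss.** If $k\bar c<16$, then $n\,\omega_P(1/n)/N\le2(k+1)\bar c\le34$. In that case $\theta_n<0$ and there is nothing to prove.

Otherwise, Chebyshev's inequality shows that $\sum_{t\le k}c(z_t;p,q)\ge k\bar c/2$ with $P^k$-probability at least $3/4$. Fix a policy. By (2), one of the two prices, say $p$, satisfies

$$\sum_{t\le k}\ell(z_t,x_t,p)\ge k\bar c/4$$

with probability at least $3/8$ under $P^k$. By Step 3, this event has probability at least $1/4$ under $\nu_p$. Moreover,

$$\frac{k\bar c}4\ge\frac{n\,\omega_P(1/n)}{16N}\ge\frac{n\,\omega_P(1/n)}{15000\,m\log n}.$$

So (8) gives $\nu_p(\mathrm{Reg}\ge\theta_n)\ge1/4$.

The law $\nu_p$ is a mixture of uniformly ordered typical instances, which proves (a). Multiplying by $P^n(E_p)\ge n^{-29m}$ proves (b). ∎

### C3 Proof of Theorem 3

Theorem 1 gives the upper bound for $\Delta_s$. With Lemma 1(a), it gives the same bound on i.i.d. input with failure probability at most $2s^{-35m}\le s^{-32m}$. This bounds $H_s$.

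By Theorem 2, $\Delta_s\ge\theta_s/4$ and $H_s\ge\theta_s$. Hence, for $3\le s\le n$,

$$\omega_P(1/s)\le\frac{15000\,m\log n}{s}\big(4R_n+13\rho m^2\log n\big).$$

Summing over $s$ gives $\Gamma_n(P)\le Cm(\log n)^2(R_n+\rho m^2\log n)$. This is the lower bound. Substituting it into Theorem 1 gives the last statement. ∎

## D Proofs for the Separation

### D1 Proof of Theorem 4

Let $N_0$ be the number of bundles and $N_i$ the number of singles of type $i$. If a total of $y$ bundles is accepted, the best possible reward is

$$\phi(y)=\Big(1-\frac1{2k}\Big)y+\sum_{i=1}^k\min\Big(N_i,\ \bar b-\frac yk\Big),\qquad0\le y\le\bar y:=\min(N_0,kK).$$

Implicit constants in this proof depend only on $k$.

**Part (a).** The policy accepts a bundle whenever it fits. It accepts a single of type $i$ in period $t$ if at least $(n-t)/(4k)$ units of resource $i$ would remain afterwards. Let $\pi_0,\dots,\pi_k$ be arbitrary type probabilities. Let $N_i^{(s)}$ count type $i$ in the last $s$ periods.

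*The offline value.* The slope of $\phi$ is always at least $-1/(2k)$. It is positive throughout if $N_i\le\bar b-K$ for some $i\ge1$. Hence

$$\mathrm{OPT}\le\phi(\bar y)+\frac K2\mathbf 1_E,\qquad E=\{N_i>n/k-2K\text{ for all }i\ge1\}.$$

Given $N_0$, the event $E$ contains at most $(2kK)^{k-1}$ vectors $(N_1,\dots,N_k)$, and all their entries are at least $n/(2k)$. The multinomial probability of such a vector is largest when the cell probabilities are proportional to its entries. By Stirling's formula it is then $O(n^{-(k-1)/2})$. Thus, uniformly in the distribution,

$$K\,\mathbb P(E)=O\big(K^kn^{-(k-1)/2}\big)=O(1).$$

It remains to show that the policy earns $\mathbb E\,\phi(\bar y)-O(1)$.

*Singles.* If no single of type $i$ is refused, all $N_i$ are accepted. Otherwise, let $t$ be the last period in which one is refused. The stock of resource $i$ is then below $1+(n-t)/(4k)$, and all later singles of type $i$ are accepted. The final stock is therefore at most $1+T_i$, where

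$$T_i=\max\{s\ge0:N_i^{(s)}\le s/(4k)\}.$$

In either case, at least $\min(N_i,\bar b-\bar y/k)-1-T_i$ singles of type $i$ are accepted.

- If $\pi_i\ge1/(2k)$, Hoeffding's inequality gives $\mathbb ET_i\le\sum_sse^{-s/(8k^2)}=O(1)$.
- If $\pi_i<1/(2k)$, a refusal requires $N_i>3n/(4k)-2K$. This has probability $e^{-\Omega(n)}$.

*Bundles.* Suppose fewer than $\bar y$ bundles are accepted. Then resource $0$ never runs out and some bundle is refused. At the first refusal, some resource $i\ge1$ has zero stock, because stocks are multiples of $1/k$.

Bundles use at most $K<\bar b$ units of resource $i$, so a single of type $i$ was accepted earlier. Let $t$ be the last such period. After it, bundles consumed at least $(n-t)/(4k)$ units of resource $i$, so $N_0^{(n-t)}\ge(n-t)/4$. All refusals of bundles come after $t$. Their number is therefore at most

$$T_0=\max\{s\ge0:N_0^{(s)}\ge s/4\}.$$

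- If $\pi_0\le1/8$, Hoeffding's inequality gives $\mathbb ET_0=O(1)$.
- If $\pi_0>1/8$, the first $\bar b$ periods contain at least $kK$ bundles, except with probability $e^{-\Omega(n)}$. No resource $i\ge1$ can block a bundle in those periods, so $kK$ bundles are accepted.

Adding the expected shortfalls proves (a).

**Part (b).** Let $I'$ contain $kK$ bundles and $\bar b$ singles of each type. Obtain $I''$ by changing $K$ singles from type $1$ to type $2$. The function $\phi$ has constant slope $-1/(2k)$ on $I'$ and constant slope $1/(2k)$ on $I''$.

Let $G$ be the number of bundles in the first $T=\lfloor\bar b/2\rfloor$ periods, and let $Y$ be the amount of them accepted. The regret is at least $Y/(2k)$ on $I'$ and at least $(G-Y)/(2k)$ on $I''$.

During these periods at least $n/2$ orders remain. Under $I'$, at least $\bar b/2$ singles of each type remain. So, given the history, the $\chi^2$ divergence of the next order's law under $I''$ from its law under $I'$ is at most $8K^2/(n\bar b)$. By the chain rule, the relative entropy of the first $T$ orders is at most $4K^2/n\to0$. Their total variation distance also tends to zero.

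The hypergeometric variable $G$ has mean $(1/2+o(1))K$ and variance at most its mean. Thus $\mathbb P(G\ge K/4)\to1$. For every policy it follows that

$$\mathbb P_{I'}(Y\ge K/8)+\mathbb P_{I''}(G-Y\ge K/8)\ge1-o(1).$$

On one of the two instances, the expected regret is at least $(1/2-o(1))K/(16k)\ge K/(40k)$. ∎

### D2 Proof of Proposition 3

Types $1$, $2$ and $3$ have reward $1$ and consumption $(1,0)$, $(0,1)$ and $(1,1)$. Type $0$ has zero reward and zero consumption. Type $0$ has probability $n^{-1/2}$, and type $3$ has probability $\alpha=n^{-3/4}/3$. Types $1$ and $2$ share the remaining mass equally, each with probability $\pi$.

**Random order.** Take $\rho=1$ and $d=(\pi,\pi)$. By (1), $q=(1,1)$ belongs to $D(P,d)$. Moving mass $\alpha$ from each of types $1$ and $2$ to type $0$ makes $p=(0,0)$ optimal. For large $n$, this reweighting satisfies

$$\mathbb E_P(w-1)^2=2\alpha^2/\pi+4\alpha^2\sqrt n\le1/n.$$

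Type $3$ has $c(z;p,q)=1$, so $\omega_P(1/n)\ge\alpha$. Theorem 2 gives $\Delta_n(P)=\Omega(n^{1/4}/\log n)$.

**I.i.d. input.** Fix $s\le n$ and $b$. Let $N_i$ be the type counts, and put $M=N_1+N_2$ and $X=M-\mathbb EM$. The policy accepts types $1$ and $2$ as far as they fit. If $b_1+b_2\le\mathbb EM$, it rejects type $3$. Otherwise it also accepts type $3$ as far as it fits.

If it accepts an amount $y$ of type $3$, its reward is

$$y+\min(N_1,b_1-y)+\min(N_2,b_2-y).$$

This function is $1$-Lipschitz in $y$, and its maximum over feasible $y\le N_3$ is $\mathrm{OPT}$. So the regret is at most $N_3$.

The rejecting policy is optimal unless $N_1<b_1$ and $N_2<b_2$. The accepting policy is optimal unless $N_1+N_3>b_1$ and $N_2+N_3>b_2$. Given $M$ and $N_3$, the relevant exception confines $N_1$ to an interval of length at most $|X|+2N_3$.

Conditionally, $N_1$ is binomial with parameters $M$ and $1/2$. Also $M\ge s/2$ except with probability $e^{-\Omega(s)}$. Hence

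$$\mathbb E\,\mathrm{Reg}\le C+\frac C{\sqrt s}\,\mathbb E\big[N_3(|X|+2N_3+1)\big].$$

Since $s\le n$, both $\mathbb EN_3^2$ and $\mathbb EX^2$ are at most $2\sqrt s$. By Cauchy–Schwarz, the right side is at most a universal constant. ∎
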